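\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Tor}{\operatorname{Tor}}

\title[The Margolis homology of symmetric groups]{The Margolis homology of symmetric groups\\ and of extended powers of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the homology of the mod $p$ cohomology of the symmetric group $\Sigma_n$ with respect to the Milnor primitive $Q_j$, for all $p$, $n$ and $j$. This is the page that follows the first differential in the Atiyah--Hirzebruch spectral sequence for Morava $K$--theory. The same calculation covers the extended powers of spheres, the spaces $QS^m$, and the alternating groups at odd primes. The answer is an explicit product formula. It involves the common kernels of strings $Q_{j-i},\ldots,Q_j$ of Milnor primitives on algebras of Dickson and M\`ui invariants.
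\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Milnor primitive $Q_j$ in the mod $p$ Steenrod algebra has degree $q_j=2p^j-1$ and square zero. The resulting homology of $H^*(X;\F_p)$, its \emph{Margolis homology}, is what remains after splitting off a free module over the exterior algebra on $Q_j$. For $j=0$ it is the second page of the Bockstein spectral sequence. For $j\geq1$ it is the page following the first differential in the Atiyah--Hirzebruch spectral sequence for the Morava $K$--theory $K(j)^*(X)$ \cite{Yagita}.

For the symmetric groups both ends of that spectral sequence have been studied extensively. The homology was determined by Nakaoka \cite{Nakaoka}, and was related to modular invariant theory by M\`ui \cite{Mui}, Madsen \cite{Madsen} and May \cite{CLM}. The Morava $K$--theory was found by other methods in work of Hunton \cite{Hunton}, Hopkins, Kuhn and Ravenel \cite{HKR}, Kashiwabara \cite{Kash} and Strickland \cite{Strickland}. Less is known in between. The Bockstein spectral sequence is in \cite[Section I.4]{CLM}, and calculations related to the case $j=1$ occur in work on mod $p$ $K$--theory by Hodgkin \cite{Hodgkin} and by Miller and Snaith \cite{MS}.

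As a step towards the symmetric groups for general $j$, Hung computed the Margolis homology of the Dickson algebra \cite{Hung2}, disproving a conjecture of Pengelley and Sinha, and then that of the Dickson--M\`ui algebra \cite{Hungp}. These algebras receive the cohomology of $\Sigma_{p^k}$ by restriction to a single elementary abelian subgroup. To our knowledge the problem for the symmetric groups themselves has remained open, and we solve it here. We do not determine the later differentials, although we shall see exactly when there are any.

The homology of all the symmetric groups together is a free commutative algebra on which $Q_j$ acts as a derivation. The difficulty is that the boundaries of the generators are not independent: a combination of them can be a $p$--th power of another. We shall find that these dependences are governed by the \emph{lower} primitives $Q_{j-1},Q_{j-2},\ldots$, one more entering with each $p$--th power. It costs little to treat all spheres at once, so we fix a prime $p$ and integers $j,m\geq0$. All homology has coefficients in $\F_p$.

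\begin{definition}
Let $D_nS^m=(E\Sigma_n)_+\wedge_{\Sigma_n}(S^m)^{\wedge n}$, so that $D_nS^0=(B\Sigma_n)_+$, and let
\[
\mathcal H=\bigoplus_{n\geq0}\widetilde H_*(D_nS^m).
\]
This algebra is bigraded by \emph{weight} $n$ and by degree. Write $\partial$ for the derivation of $\mathcal H$ dual to $Q_j$. Let $W_k$ be the span of the Dyer--Lashof monomials of length $k$ applied to the fundamental class $\iota$ of $S^m$. It has weight $p^k$ and is closed under $\partial$. Put $W=\bigoplus_{k\geq0}W_k$, and let $M_k$ be the graded dual of $W_k$.

A superscript $+$ will denote the part of even degree if $p$ is odd, and the whole space if $p=2$. The $p$--th power is a linear map $F\colon W_{k-1}^+\to W_k$, and we call its dual $V\colon M_k\to M_{k-1}^+$. On $M_0$ we set $V=0$.
\end{definition}

We first reduce the problem to linear algebra over $\F_p[F]$. For a bigraded $\F_p[F]$--module $A=A^+$ on which $F$ multiplies both gradings by $p$, let $U(A)$ be the symmetric algebra on $A$ modulo the relations $a^p=Fa$.

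\begin{definition}
Let $Z$ and $J$ be the spaces of cycles and of boundaries of $(W,\partial)$ that lie in $W^+$. Since $\partial$ kills $p$--th powers, $Z$ is an $\F_p[F]$--module. Define $R$ and $C$ by the exact sequence
\[
0\longrightarrow R\longrightarrow \F_p[F]\otimes J\stackrel{\psi}{\longrightarrow}Z\longrightarrow C\longrightarrow0,
\qquad \psi(F^i\otimes a)=a^{p^i}.
\]
\end{definition}

\begin{theorem}[proved in Section \ref{sec-a}]\label{structure}
There is an isomorphism of bigraded vector spaces
\[
H(\mathcal H,\partial)\cong U(C)\otimes\Lambda(G),
\]
where $\Lambda$ denotes the exterior algebra and $G$ is the direct sum of the following spaces:

{\rm(a)} $R/FR$, with degrees raised by $q_j$;

{\rm(b)} for $p$ odd, the span of the classes $a^{p-1}\partial a$, where $a$ runs through a basis for a complement of $Z$ in $W^+$;

{\rm(c)} for $p$ odd, the part of $H(W,\partial)$ of odd degree.
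\end{theorem}

To find $R$ and $C$ we pass to invariant theory. Let $E_k=(\Z/p)^k$, with generators $u_1,\ldots,u_k$ of $H^1(E_k)$ and Bocksteins $x_1,\ldots,x_k$. (Thus $x_l=u_l^2$ if $p=2$.) We choose signs so that $Q_i$ is the derivation with $Q_iu_l=x_l^{p^i}$ and $Q_ix_l=0$.

\begin{definition}
Define the Dickson invariants $c_s$ by
\[
f_k(T)=\prod_{\ell\in\F_p\{x_1,\ldots,x_k\}}(T-\ell)=T^{p^k}+\sum_{s=0}^{k-1}c_sT^{p^s}.
\]
Put $B_k=\F_p[c_0,\ldots,c_{k-1}]$ and $c=c_0$, with $c=1$ if $k=0$. The matrix $(x_l^{p^s})$ becomes invertible when $c$ is inverted, so there are unique elements $y_0,\ldots,y_{k-1}$ of $H^*(E_k)[c^{-1}]$ such that
\[
u_l=\sum_{s=0}^{k-1}y_sx_l^{p^s}\qquad\text{for }1\leq l\leq k.
\]
Let $L_k^t$ be the $B_k$--module spanned by the products of $t$ distinct $y$'s. It is free on these products.
\end{definition}

Here $|c_s|=2(p^k-p^s)$ and $|y_s|=-q_s$. The remainder of $T^{p^i}$ on division by $f_k(T)$ has the form $\sum_{s<k}r_{i,s}T^{p^s}$ with $r_{i,s}\in B_k$. Applying $Q_i$ to the defining equations gives
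\begin{equation}\label{contraction}
Q_iy_s=r_{i,s}.
\end{equation}
So $Q_i\colon L_k^t\to L_k^{t-1}$ is contraction with a linear form on the exterior powers of a free $B_k$--module.

To compare ranks $k$ and $k-1$, write $\omega\in L_k^t$ as $\omega'+y_0\omega''$, where $\omega'$ and $\omega''$ do not involve $y_0$. Let $\omega_1\in L_{k-1}^t$ and $\omega_2\in L_{k-1}^{t-1}$ be the results of substituting
\begin{equation}\label{subst}
c_0\mapsto0,\qquad c_s\mapsto c_{s-1},\qquad y_s\mapsto y_{s-1}\qquad(s\geq1)
\end{equation}
in $\omega'$ and $\omega''$. In the next statement, part (a) for $m=0$ is due to M\`ui \cite{Mui}.

\begin{proposition}[proved in Section \ref{sec-b}]\label{model}
{\rm(a)} After raising degrees on the right by $m$, there is an identification, compatible with $Q_j$,
\[
M_k=\bigoplus_{t\geq0}c^{\lceil(t+m)/2\rceil}L_k^t.
\]

{\rm(b)} Let $k\geq1$. The map $V$ kills the summands with $t\not\equiv m$ mod $2$. For $t\equiv m$ mod $2$ and homogeneous $\omega\in L_k^t$,
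\[
V\bigl(c^{(t+m)/2}\omega\bigr)=
\begin{cases}
c^{(t+m)/2}(\omega_1+\omega_2)&\text{if }p=2,\\
\text{a nonzero scalar times }c^{(t+m)/2}\omega_1&\text{if $p$ is odd}.
\end{cases}
\]
On the right, $c$ is the invariant in rank $k-1$.
\end{proposition}

We now come to the central point, which is that $V$ lowers the index of a Milnor primitive and that the corresponding kernels lift.

\begin{definition}
For integers $a\leq b$ with $b\geq-1$, let $K_k[a,b]$ be the space of elements of $M_k^+$ that are killed by $Q_i$ for all $i\geq0$ with $a\leq i\leq b$, and that have even degree if $a<0$.
\end{definition}

\begin{theorem}[proved in Section \ref{sec-c}]\label{shift}
For $k\geq1$, $b\geq0$ and $a\leq b$,
\[
V\bigl(K_k[a,b]\bigr)\subseteq K_{k-1}[a-1,b-1].
\]
Equality holds unless $p=2$ and $m$ is odd. In that case the image still contains the summands of the right side with $t\geq1$.
\end{theorem}

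We need some notation to state the formula that results.

\begin{definition}\label{series}
Let $\sigma_{k,t}$ be the $t$--th elementary symmetric function of $z^{-q_0},\ldots,z^{-q_{k-1}}$, and put
\[
\pi_{k,t}=z^{m+2(p^k-1)\lceil(t+m)/2\rceil}\prod_{s=0}^{k-1}\bigl(1-z^{2(p^k-p^s)}\bigr)^{-1}.
\]
For a set $I$ of $g$ nonnegative integers, let $h_l(I)$ be the $l$--th complete symmetric function of the $z^{q_i}$, $i\in I$, and put
\[
\zeta_{k,t}(I)=\Bigl(\prod_{i\in I}z^{q_i}\Bigr)\sum_{l\geq0}(-1)^l\sigma_{k,t+g+l}\,h_l(I).
\]
In the following three sums $t$ runs over all nonnegative integers if $p=2$, and over those congruent to $m$ mod $2$ if $p$ is odd:
\[
\mu_k=\sum_t\pi_{k,t}\,\sigma_{k,t},\qquad
\beta_k=\sum_t\pi_{k,t+1}\,\zeta_{k,t}(\{j\}),\qquad
\kappa_k[a,b]=\sum_t\pi_{k,t}\,\zeta'_{k,t}(I).
\]
In the last sum $I$ is the set of nonnegative integers in $[a,b]$, we have $\zeta'_{k,0}=1$ and $\zeta'_{k,t}=\zeta_{k,t}$ for $t\geq1$, and if $a<0$ only $t\equiv m$ mod $2$ is allowed. Finally put
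\[
\nu_k=\sum_{i=0}^{k}\kappa_{k-i}[j-i,j]\bigl(z^{p^i}\bigr)-\sum_{i=1}^{k}\kappa_{k-i}[j-i,j-1]\bigl(z^{p^i}\bigr).
\]
Series with $k=-1$ are zero.
\end{definition}

\begin{theorem}[proved in Section \ref{sec-c}]\label{main}
The spaces $C$ and $G$ lie in weights that are powers of $p$. In weight $p^k$ the Poincar\'e series of $C$ is
\[
\gamma_k=\nu_k-\beta_k.
\]
Put $\rho_k=\nu_k-\kappa_k[j,j]+\mu_{k-1}(z^p)-\nu_{k-1}(z^p)$. Then in weight $p^k$ the Poincar\'e series of $G$ is
\[
\lambda_k=
\begin{cases}
z^{q_j}\rho_k&\text{if }p=2,\\[2pt]
z^{q_j}\rho_k+z^{-q_j}\beta_{k-1}(z^p)&\text{if $p$ is odd and $m$ is even},\\[2pt]
z^{q_j}\rho_k+z^{-q_j}\beta_{k-1}(z^p)+\pi_{k,0}\prod_{s=0}^{k-1}(1-z^{q_j-q_s})&\text{if $p$ and $m$ are odd}.
\end{cases}
\]
Hence, if $\gamma_k=\sum_d\gamma_{k,d}z^d$ and $\lambda_k=\sum_d\lambda_{k,d}z^d$, the Poincar\'e series $P_n^{(m)}(z)$ of the $Q_j$--homology of $\widetilde H^*(D_nS^m)$ are given by
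\[
\sum_{n\geq0}P_n^{(m)}(z)\,v^n=\prod_{k,d\geq0}
\left(\frac{1-(v^{p^k}z^d)^p}{1-v^{p^k}z^d}\right)^{\gamma_{k,d}}
\bigl(1+v^{p^k}z^d\bigr)^{\lambda_{k,d}}.
\]
The case $m=0$ is that of the symmetric groups.
\end{theorem}

\begin{example}\label{example}
Let $m=0$. For every $p$ and $j$ the formulas give $\gamma_0=1$, $\lambda_0=\lambda_1=0$, and
\[
\gamma_1=\frac{1-z^{2(p^j+p-2)}}{1-z^{2(p-1)}},\qquad
\lambda_2=\frac{z^{2p(p^j+p-2)-q_j}}{1-z^{2p(p-1)}}.
\]
For $p=2$ and $j=1$ they continue with
\[
\gamma_2=\frac1{1-z^4},\qquad\gamma_3=\frac1{(1-z^8)(1-z^{12})},\qquad\lambda_3=z^7\gamma_3.
\]
Thus the $Q_1$--homology of $H^*(\Sigma_4;\F_2)$ has series $z^2+(1+z^5)/(1-z^4)$. The $Q_1$--homology of the rank three Dickson algebra $M_3$ has series $(1+z^6)\gamma_3$, and only half of it contributes to $C$. The other half is removed by the term $i=1$ in $\nu_3$, which involves $Q_0$.
\end{example}

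We close with two consequences. For comparison with the first, recall that the Poincar\'e series of $H^*(\Sigma_n)$ itself has a pole of order $\lfloor n/p\rfloor$ at $z=1$.

\begin{corollary}[proved in Section \ref{sec-c}]\label{growth}
For every $j$, the series $P_n^{(0)}(z)$ is a rational function with a pole of order exactly $\lfloor n/p^2\rfloor$ at $z=1$. For $j\geq1$, the Atiyah--Hirzebruch spectral sequence for $K(j)^*(B\Sigma_n)$ collapses after the differential given by $Q_j$ if and only if $n<p^2$.
\end{corollary}

\begin{corollary}[proved in Section \ref{sec-c}]\label{others}
{\rm(a)} For $m\geq1$, the Poincar\'e series of the $Q_j$--homology of $H^*(QS^m)$ is the product in Theorem \ref{main} at $v=1$. The same holds for $Q_0S^0$ if the factors with $d=0$ are omitted.

{\rm(b)} For $p$ odd and $n\geq2$, the $Q_j$--homology of the cohomology of the alternating group $A_n$ has Poincar\'e series $P_n^{(0)}(z)+z^{-n}P_n^{(1)}(z)$.
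\end{corollary}

\section{Proof of Theorem \ref{structure}}\label{sec-a}

We use the following form of the calculation of $\mathcal H$ \cite[Theorem I.4.1]{CLM}. The admissible Dyer--Lashof monomials of excess less than $m$ vanish on $\iota$, and those of excess at least $m$ give a basis of $W$. This basis consists of a set of free generators of the graded commutative algebra $\mathcal H$, together with the iterated $p$--th powers of the polynomial generators. Equivalently,
\[
\mathcal H=U(W^+)\otimes\Lambda(W^-),
\]
where $W^-$ is the part of odd degree if $p$ is odd, and is zero if $p=2$.

We also use three standard properties of $U$. The monomials with exponents less than $p$ in a basis of $A$ form a basis of $U(A)$. If $A'\subseteq A$ is a submodule, then $U(A)$ is free over $U(A')$ on such monomials in a basis for a complement, and $U(A)\otimes_{U(A')}\F_p=U(A/A')$. If $A$ is free over $\F_p[F]$, then $U(A)$ is the polynomial algebra on a basis.

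\begin{proof}[Proof of Theorem \ref{structure}]
Choose a homogeneous basis $\{a\}$ for a complement $X$ of $Z$ in $W^+$.

Suppose first that $p=2$. Then $\mathcal H$ is free over $U(Z)$ on the squarefree monomials in the $a$'s, and $\partial$ is $U(Z)$--linear. So $\mathcal H$ is the Koszul complex $U(Z)\otimes\Lambda(X')$, where $X'=X$ and $\partial$ maps $X'$ isomorphically onto $J$.

Now let $p$ be odd. Write $W^-=\partial X\oplus Y\oplus X'$, where $\partial X\oplus Y$ is the space of odd cycles. Again $\partial$ maps $X'$ isomorphically onto $J$. For each $a$, the elements $a^i$ and $a^i\partial a$ with $0\leq i<p$ span a subcomplex $T_a$, whose homology has basis $1$, $a^{p-1}\partial a$. Multiplication gives an isomorphism of complexes
\[
\bigl(U(Z)\otimes\Lambda(X')\bigr)\otimes\Lambda(Y)\otimes\bigotimes_aT_a\cong\mathcal H.
\]
The last two factors account for the summands (c) and (b) of $G$.

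In both cases it remains to compute the homology of $U(Z)\otimes\Lambda(X')$. Put $\Omega=\F_p[F]\otimes J$, so that $U(\Omega)$ is the polynomial algebra on $J$. The homology in question is $\Tor^{U(\Omega)}(U(Z),\F_p)$, with the internal degrees in $\Tor_i$ raised by $iq_j$. Since $U(Z)$ is free over $U(\Omega/R)$ with quotient $U(C)$, this is
\[
U(C)\otimes\Tor^{U(\Omega)}\bigl(U(\Omega/R),\F_p\bigr).
\]
Since $U(\Omega)$ is free over $U(R)$ with quotient $U(\Omega/R)$, the second factor is $\Tor^{U(R)}(\F_p,\F_p)$. Finally $R$ is a graded submodule of a free $\F_p[F]$--module, so it is free. Hence $U(R)$ is polynomial and its Tor is $\Lambda(R/FR)$, with $R/FR$ in $\Tor_1$.
\end{proof}

\section{Proof of Proposition \ref{model}}\label{sec-b}

In this section we display $m$, writing $W_k(m)$ and $M_k(m)$. We also put
\[
\widetilde M_k(m)=\bigoplus_tc^{\lceil(t+m)/2\rceil}L_k^t,
\]
and we ignore the shift of degrees by $m$.

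Embed $E_k$ in $\Sigma_{p^k}$ by the regular representation. Then $W_k(0)$ is the image of $H_*(E_k)$, so $M_k(0)$ is the image of restriction to $H^*(E_k)$. That image was determined by M\`ui \cite{Mui}; see also \cite{Madsen} and \cite[Section I.3]{CLM}. We translate the result into our notation.

For $p$ odd, the image is generated by the Dickson invariants and by M\`ui's invariants $R_{k,s}$ and $R_{k,s,s'}$. By Cramer's rule these last are $\pm cy_s$ and $\pm cy_sy_{s'}$. The algebra generated is therefore $\widetilde M_k(0)$.

For $p=2$, the image is the Dickson algebra $\F_2[d_0,\ldots,d_{k-1}]$ in the $u_l$. With $d_k=1$ we have $\sum_sd_su_l^{2^s}=0$, so $c_s=d_s^2$ and $y_s=d_{s+1}/d_0$. The image is free over $B_k$ on the squarefree monomials in $d_0,\ldots,d_k$ having an even number of factors. These are exactly the elements $c^{\lceil|S|/2\rceil}\prod_{s\in S}y_s$. Thus at every prime
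\begin{equation}\label{mui}
M_k(0)=\widetilde M_k(0).
\end{equation}

Next we recall the Steenrod construction \cite[Chapters VII, VIII]{StEp}, \cite{Mui}. Let $k\geq1$ and write $E_k=\Z/p\times E_{k-1}$. Let $u,x$ be the generators belonging to $\Z/p$, and let $w_i$ be the monomial in them of degree $i$. When $p=2$ we read $x^{1/2}$ as $u$. The total power
\[
\St\colon H^*(E_{k-1})\longrightarrow H^*(E_k)
\]
is the restriction of the external $p$--th power from $\Z/p\wr E_{k-1}$. It is additive, and it is multiplicative up to a sign depending on the parities of the degrees. On generators,
\[
\St(x_l)=x_l^p-x^{p-1}x_l,\qquad \St(u_l)=\epsilon\, x^{(p-1)/2}\Bigl(u_l-\frac uxx_l\Bigr),
\]
with a fixed nonzero scalar $\epsilon$. The images of a basis are linearly independent over $H^*(\Z/p)$.

Every class on the wreath product is a transfer from $(E_{k-1})^p$ plus an $H^*(\Z/p)$--linear combination of external powers. The transfer restricts to zero on $E_k$. So each $\phi\in M_k(0)$ is uniquely
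\[
\phi=\sum_iw_i\St(\phi_i).
\]
We say that $w_i\St(\phi_i)$ has \emph{order} $i$. Order extends to a grading of the ring obtained from such sums by inverting $x$ and $\St(c)$.

\begin{lemma}\label{order}
The space $M_k(m)$ is the subspace of those $\phi\in M_k(0)$ with $\phi_i=0$ for $i<m(p-1)$. Up to nonzero scalars depending on degrees, $V\phi$ is the part of $\phi_{m(p-1)}$ lying in $M_{k-1}(m)^+$.
\end{lemma}

(So the filtration by excess and the $p$--th power can both be read off from terms of lowest order.)

\begin{proof}
For $a\in W_{k-1}(0)$ let $e_i\wr a\in W_k(0)$ be the lower-indexed operation, that is, the image of $e_i\otimes a^{\otimes p}$ with $e_i$ dual to $w_i$. Transfers pair trivially with $e_i\otimes a^{\otimes p}$, so
\[
\langle\phi,e_i\wr a\rangle=\pm\langle\phi_i,a\rangle.
\]
For $p=2$ we have $Q^sa=e_{s-|a|}\wr a$. For $p$ odd, $\beta^\varepsilon Q^sa$ is a nonzero multiple of $e_i\wr a$ with $i=(2s-|a|)(p-1)-\varepsilon$, and the remaining $e_i\wr a$ are zero.

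The natural map $\Sigma^mD_nS^0\to D_nS^m$ commutes with the Dyer--Lashof operations. By the description of bases in Section \ref{sec-a}, it exhibits $W_k(m)$ as the quotient of $W_k(0)$ by the monomials of excess less than $m$. By the formulas just given, these span the same space as the $e_i\wr a$ with $i<m(p-1)$. If the image of $a$ lies in $W_{k-1}(m)^+$, then its $p$--th power is a nonzero multiple of the image of $e_{m(p-1)}\wr a$. Both assertions follow by dualizing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
The case $k=0$ is clear, so let $k\geq1$. We mark the invariants of rank $k-1$ with a prime, and set
\[
y''_s=\epsilon^{-1}x^{-(p-1)/2}\St(y'_s)\quad(0\leq s\leq k-2),\qquad y''_{k-1}=0.
\]
Then $y''_s$ has order $1-p$, and $\sum_sy''_s\St(x_l)^{p^s}=u_l-(u/x)x_l$. Consequently the additive polynomial
\[
\frac uxT+\sum_sy''_s(T^p-x^{p-1}T)^{p^s}
\]
sends $x$ to $u$ and each $x_l$ to $u_l$, so it equals $\sum_sy_sT^{p^s}$. Similarly $f_k(T)$ is obtained from $f_{k-1}$ by applying $\St$ to the coefficients and substituting $T^p-x^{p-1}T$. Comparing coefficients, we get for $1\leq s\leq k-1$
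\begin{align*}
y_0&=u/x-x^{p-1}y''_0,& y_s&=y''_{s-1}-x^{(p-1)p^s}y''_s,\\
c&=-x^{p-1}\St(c'),& c_s&=\St(c'_{s-1})-x^{(p-1)p^s}\St(c'_s),
\end{align*}
where $c'_{k-1}=1$.

Thus $c$ has order $2(p-1)$, all terms of $c_s$ have order at least $0$, and all terms of $y_s$ have order at least $1-p$. It follows that every element of $\widetilde M_k(m)$ has only terms of order at least $m(p-1)$.

The quotient $\widetilde M_k(m)/\widetilde M_k(m+1)$ is the sum over $t\equiv m$ mod $2$ of the spaces $c^{(t+m)/2}(L_k^t/cL_k^t)$. For such $t$ and $\omega\in L_k^t$, the formulas above give, modulo terms of order at least $(m+1)(p-1)$,
\begin{equation}\label{leading}
c^{(t+m)/2}\omega\equiv
\epsilon_1w_{m(p-1)}\St\bigl(c'^{(t+m)/2}\omega_1\bigr)
+\epsilon_2w_{m(p-1)+p-2}\St\bigl(c'^{(t+m)/2}\omega_2\bigr).
\end{equation}
Here $\epsilon_1$ and $\epsilon_2$ are nonzero scalars depending only on $t$ and $m$. The second term arises because the lowest term $u/x$ of $y_0$ has order $-1$, which exceeds $1-p$ by $p-2$.

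The pair $(\omega_1,\omega_2)$ determines $\omega$ modulo $c$. Moreover, as $t$ runs through a parity class, the $\omega_1$ and $\omega_2$ lie in distinct modules $L_{k-1}^s$. So an element of $\widetilde M_k(m)$ outside $\widetilde M_k(m+1)$ has a nonzero term of order less than $(m+1)(p-1)$. Since this holds for every $m$, the space $\widetilde M_k(m)$ consists of exactly those elements of $\widetilde M_k(0)$ whose terms all have order at least $m(p-1)$. Part (a) now follows from \eqref{mui} and Lemma \ref{order}.

Part (b) follows by taking the term of order $m(p-1)$. The summands with $t\not\equiv m$ mod $2$ lie in $\widetilde M_k(m+1)$ and have no such term. The second term of \eqref{leading} contributes precisely when $p=2$.
\end{proof}

\section{Proofs of Theorem \ref{shift}, Theorem \ref{main} and the corollaries}\label{sec-c}

We shall use the family of complexes extending those of Eagon and Northcott and of Buchsbaum and Rim; see \cite{BE} and \cite[Section A2.6, Theorem A2.10]{Eisenbud}. Let $\varphi\colon A\to A'$ be a map of free modules of ranks $k\geq g\geq1$ over a polynomial ring. Suppose that the zero set of its $g\times g$ minors is empty or has codimension at least $k-g+1$. Then for $1\leq t\leq k-g$ there is an exact sequence
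\begin{equation}\label{EN}
0\to A_{k-g-t}\to\cdots\to A_1\to A_0\to\Lambda^tA\to\Lambda^{t-1}A\otimes A',
\end{equation}
where
\[
A_l=\Lambda^{t+g+l}A\otimes\Gamma^l(A'^*)\otimes\Lambda^g(A'^*)
\]
and $\Gamma^l$ is the divided power. The last map has as its components the contractions with the $g$ coordinates of $\varphi$. The map from $A_0$ is the composite of these $g$ contractions.

\begin{lemma}\label{kernels}
Let $I$ be a set of $g\geq0$ consecutive nonnegative integers, and put $Q_I=\prod_{i\in I}Q_i$. For $t\geq1$ the common kernel of the $Q_i$, $i\in I$, on $L_k^t$ equals $Q_IL_k^{t+g}$. The Poincar\'e series of $Q_IL_k^{t+g}$ is $\zeta_{k,t}(I)$ times that of $B_k$. If $g=1$, this last statement also holds for $t=0$.
\end{lemma}

(For a single primitive this is the exactness of a Koszul complex, and it is closely related to Hung's calculations \cite{Hung2,Hungp}. We need it for strings of any length.)

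\begin{proof}
There is nothing to prove if $g=0$. Let $1\leq g\leq k$. By \eqref{contraction}, the $Q_i$ are the contractions with the rows of the matrix $\varphi=(r_{i,s})$, where $i\in I$ and $0\leq s<k$.

Specialize the $c_s$ to elements of $\overline{\F}_p$, and suppose that the rows become dependent. Then $f_k(T)$ divides some nonzero polynomial $\sum_{i\in I}a_iT^{p^i}$. Because the elements of $I$ are consecutive, that polynomial has at most $p^{g-1}$ distinct roots. On the other hand, if $c_s$ is the first nonzero coefficient of $f_k$, then $f_k$ has $p^{k-s}$ distinct roots. Hence $c_0=\cdots=c_{k-g}=0$. The zero set of the maximal minors therefore has codimension at least $k-g+1$, and \eqref{EN} applies.

The map $\varphi$ preserves degrees if the basis of $A'$ is given the degrees $-q_i$. For $1\leq t\leq k-g$, the alternating sum of the Poincar\'e series of the $A_l$ is then the one claimed. For $t>k-g$ the common kernel is zero, since $\varphi$ has rank $g$ over the fraction field; also $L_k^{t+g}=0$ and $\zeta_{k,t}(I)=0$. The same is true for all $t\geq1$ when $g>k$, as one sees by using $k$ of the rows.

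Finally, for $g=1$ we have shown that the Koszul complex is exact in positive homological degrees. It therefore resolves $Q_IL_k^1$, which gives the statement for $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}]
The substitution \eqref{subst} takes $f_k(T)$ to $f_{k-1}(T^p)$. So for $i\geq1$ it takes $r_{i,0}$ to $0$, and $r_{i,s}$ to $r_{i-1,s-1}$ for $s\geq1$. Also $r_{0,0}=1$, and $r_{0,s}=0$ for $s\geq1$. Hence
\begin{equation}\label{lower}
(Q_0\omega)_1=\omega_2,\qquad
(Q_i\omega)_1=Q_{i-1}\omega_1,\qquad
(Q_i\omega)_2=-Q_{i-1}\omega_2\qquad(i\geq1).
\end{equation}
Let $I$ and $I'$ be the sets of nonnegative integers in $[a,b]$ and in $[a-1,b-1]$. Each space $K_k[a,b]$ is the direct sum of its intersections with the summands in Proposition \ref{model}(a), so we may work with one summand at a time.

Suppose that $\omega$ is killed by the $Q_i$ with $i\in I$. By \eqref{lower}, $\omega_1$ and $\omega_2$ are killed by the $Q_i$ with $i\in I'$. If $a-1<0$, then $0\in I$ and $\omega_2=0$, so the image under $V$ has even degree. This proves the inclusion.

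Conversely, let $c^{\lceil(s+m)/2\rceil}\theta$ lie in $K_{k-1}[a-1,b-1]$, with $\theta\in L_{k-1}^s$ homogeneous. Assume first that $s\geq1$. By Lemma \ref{kernels}, $\theta=Q_{I'}\eta$ for some $\eta$. Choose a homogeneous $\widetilde\eta$ in rank $k$ that does not involve $y_0$ and is taken to $\eta$ by \eqref{subst}.

\textbf{Case one: $s\equiv m$ mod $2$.} Let $\omega=Q_I\widetilde\eta$ if $0\notin I$, and let $\omega=Q_I(y_0\widetilde\eta)$ if $0\in I$. Then $\omega$ is killed by every $Q_i$ with $i\in I$, and \eqref{lower} gives $\omega_1=\pm\theta$ and $\omega_2=0$. So $c^{(s+m)/2}\omega$ lies in $K_k[a,b]$ and maps to a nonzero multiple of the given element.

\textbf{Case two: $s\not\equiv m$ mod $2$.} The given element has odd degree, so $p=2$ and $a\geq1$. Let $\omega=Q_I(y_0\widetilde\eta)$. Then $\omega_1=0$ and $\omega_2=\theta$, and $c^{(s+1+m)/2}\omega$ is the required preimage.

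It remains to consider $s=0$. If $m$ is even, we lift $\theta\in B_{k-1}$ to $B_k$, on which all the $Q_i$ vanish. If $m$ is odd, this summand has odd degree and occurs only for $p=2$. That is the stated exception.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{model}(a) and Lemma \ref{kernels}, the series $\mu_k$, $\beta_k$ and $\kappa_k[a,b]$ are the Poincar\'e series of
\[
M_k^+,\qquad M_k^+\cap Q_jM_k\qquad\text{and}\qquad K_k[a,b].
\]
In $M_k^+$, the annihilator of $Z$ is $M_k^+\cap Q_jM_k$ and the annihilator of $J$ is $K_k[j,j]$. The annihilator of the image of $\psi$ is
\[
N_k=\{\phi\in M_k^+\mid Q_jV^i\phi=0\text{ for all }i\geq0\}.
\]

We claim that $N_k$ has Poincar\'e series $\nu_k$. Put $N_k^{(i)}=N_k\cap K_k[j-i,j]$, so that $N_k^{(0)}=N_k$. Let $k\geq1$. An element of $K_k[j-i,j]$ lies in $N_k$ if and only if its image under $V$ lies in $N_{k-1}$. Also $N_{k-1}\cap K_{k-1}[j-i-1,j-1]=N_{k-1}^{(i+1)}$, because $Q_j$ kills $N_{k-1}$. Therefore $V$ induces an injection
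\[
K_k[j-i,j]\big/N_k^{(i)}\longrightarrow K_{k-1}[j-i-1,j-1]\big/N_{k-1}^{(i+1)}.
\]
By Theorem \ref{shift} it is onto. The exception in that theorem does no harm: for $m$ odd the summand with $t=0$ is killed by both $Q_j$ and $V$, so it lies in $N_{k-1}$.

Since $V$ divides degrees by $p$, the Poincar\'e series $\nu_k^{(i)}$ of $N_k^{(i)}$ satisfy
\[
\nu_k^{(i)}=\kappa_k[j-i,j]-\kappa_{k-1}[j-i-1,j-1](z^p)+\nu_{k-1}^{(i+1)}(z^p),
\qquad\nu_0^{(i)}=\kappa_0[j-i,j].
\]
Iterating gives $\nu_k^{(0)}=\nu_k$, as claimed.

In weight $p^k$ the dual of $C$ is $N_k/(M_k^+\cap Q_jM_k)$, which gives $\gamma_k=\nu_k-\beta_k$.

In the same weight, $J$ has series $\mu_k-\kappa_k[j,j]$ and the image of $\psi$ has series $\mu_k-\nu_k$. So $R$ has series
\[
R_k(z)=\sum_{i=0}^k\bigl(\mu_{k-i}-\kappa_{k-i}[j,j]\bigr)\bigl(z^{p^i}\bigr)-\mu_k+\nu_k.
\]
As $F$ is injective on $R$, the series of $R/FR$ is $R_k(z)-R_{k-1}(z^p)=\rho_k$. Thus summand (a) of $G$ contributes $z^{q_j}\rho_k$.

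Now let $p$ be odd. A complement of $Z$ in $W_{k-1}^+$ has series $\beta_{k-1}$, and $a^{p-1}\partial a$ has degree $p|a|-q_j$. So summand (b) contributes $z^{-q_j}\beta_{k-1}(z^p)$.

For summand (c), the odd part of $M_k$ consists of the summands with $t\not\equiv m$ mod $2$. For these $t$, the summands indexed by $t$ and $t+1$ carry the same power of $c$. By Lemma \ref{kernels} there is no homology when $t\geq1$. The value $t=0$ occurs only for $m$ odd, and then the homology has series
\[
\pi_{k,0}\bigl(1-\zeta_{k,0}(\{j\})\bigr)=\pi_{k,0}\prod_{s=0}^{k-1}(1-z^{q_j-q_s}).
\]
This proves the formula for $\lambda_k$. The product formula follows from Theorem \ref{structure} and the monomial basis of $U(C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
Here $m=0$. The coefficient of $v^n$ in the product formula is a polynomial, with rational coefficients, in finitely many of the $\gamma_k(z^i)$ and $\lambda_k(z^i)$. So it is a rational function.

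Let $k\geq1$. The dual of $C$ in weight $p^k$ is a subspace of $H(M_k,Q_j)$. This is a finitely generated $B_k$--module, and it is torsion by Lemma \ref{kernels} and the fact that the $r_{j,s}$ are not all zero. Hence $\gamma_k$ has a pole of order at most $k-1$ at $z=1$. The same holds for $\lambda_k$, since $N_k\subseteq K_k[j,j]$ gives $\rho_k\leq\mu_{k-1}(z^p)$ coefficientwise. For $k\leq1$ there is no pole, and for $k\geq2$ we have $k-1\leq p^k/p^2$. Now $P_n^{(0)}$ is bounded coefficientwise by a finite sum of products of $\gamma$'s and $\lambda$'s of total weight $n$. So its pole has order at most $\lfloor n/p^2\rfloor$.

For the reverse inequality put $l=\lfloor n/p^2\rfloor$. By Example \ref{example}, the part of $G$ of weight $p^2$ has one basis element in each degree of an infinite arithmetic progression. The series of its $l$--th exterior power has a pole of order $l$. Tensoring this exterior power with the nonzero class $\iota^{n-lp^2}\in U(C)$ gives a subspace of weight $n$.

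If $n<p^2$, the Margolis homology lies in even degrees by Example \ref{example}, so there can be no further differential. If $n\geq p^2$, it is infinite dimensional. But $K(j)^*(B\Sigma_n)$ has finite rank for $j\geq1$ \cite{Ravenel}, so some further differential is nonzero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{others}]
For $m\geq1$ we have $H_*(QS^m)=\mathcal H$ as modules over the Steenrod algebra \cite[Section I.4]{CLM}. For $m=0$, the homology of $Q_0S^0$ is the colimit of the $H_*(\Sigma_n)$, and the colimit is attained in each degree \cite{Nakaoka,CLM}. The series we want is therefore the coefficientwise limit of the $P_n^{(0)}$. The factors with $d=0$ multiply to $(1-v)^{-1}$, so this limit is the product of the other factors at $v=1$. This proves (a).

For $p$ odd and $n\geq2$, the cohomology of $A_n$ splits over the Steenrod algebra into the two eigenspaces of $\Sigma_n/A_n$. These are the cohomology of $\Sigma_n$ with trivial coefficients and with sign coefficients. The space $D_nS^1$ is the Thom space of the permutation bundle, so the Thom isomorphism identifies the second eigenspace, raised in degree by $n$, with $\widetilde H^*(D_nS^1)$. This identification commutes with $Q_j$ up to sign. Indeed, the bundle is oriented over $BA_n$, and $Q_j$ kills an oriented Thom class because $H^*(BSO(n);\F_p)$ is zero in odd degrees. This proves (b).
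\end{proof}

\end{document}
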